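# The extremal maximum agreement subtree problem for any number of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{mast}_k(n)$ be the largest $m$ such that any $k$ unrooted binary phylogenetic trees on the same $n$ leaves agree on some $m$ leaves. Markin proved that $\operatorname{mast}_2(n)=\Theta(\log n)$. For general fixed $k$, the best known bounds were $\Omega(\log\log\log\log n)$ and $O(\log n)$. We determine the order of magnitude for every $k$. It is $(\log n)^{2/k}$ for even $k$, and $(\log n/\log\log n)^{2/(k-1)}$ for odd $k\ge3$. We also show that $9(3/\sqrt2)^k$ leaves force a common quartet, whereas a common five-leaf subtree requires doubly exponentially many leaves. Finally, we determine the exponential rate in the simultaneous separation problem of Snir and Yuster and prove their conjecture for three trees.

## 1. Introduction

A *phylogenetic tree* is an unrooted tree with labelled leaves whose other vertices have degree 3. Its restriction $T|A$ to a set $A$ of leaves is the subtree spanned by $A$, with vertices of degree 2 suppressed. A set $A$ is an *agreement set* of $T_1,\dots,T_k$ if $T_1|A=\dots=T_k|A$. Subsets of agreement sets are agreement sets.

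How much must $k$ trees on the same leaves have in common? Let $\operatorname{mast}_k(n)$ be the minimum, over all $k$ phylogenetic trees on $n$ common leaves, of the size of a largest agreement set. Let $M_k(m)$ be the least $n$ with $\operatorname{mast}_k(n)\ge m$. All logarithms are to base 2.

### Previous results

**Two trees.** Kubicka, Kubicki and McMorris [4] introduced the problem in 1992. They proved that $\operatorname{mast}_2(n)$ is $\Omega(\sqrt{\log\log n})$ and $O(\log n)$. The lower bound was raised to $\Omega(\log\log n)$ by Steel and Székely [9], to $\Omega(\sqrt{\log n})$ by Martin and Thatte [6], and finally to $\Omega(\log n)$ by Markin [5].

**More trees.** Iterating Markin's theorem bounds $\operatorname{mast}_k(n)$ below by a $(k-1)$-fold iterated logarithm. Currie, Czabarka, Fischer, Simmons, Székely and Wicke [1] recently used hypergraph Ramsey numbers to obtain a bound whose height does not grow with $k$. They bound $M_k(m)$ by a four-times iterated exponential, which gives $\operatorname{mast}_k(n)=\Omega_k(\log\log\log\log n)$. More precisely, they prove
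$$\log\log\log M_k(m)\le 2^k(k-1)m+O(\log k)\qquad(k\ge3,\ m\ge6),$$
which for fixed $k$ even yields $\Omega_k(\log\log\log n)$. I know of no previous upper bound of smaller order than $\log n$ for any fixed $k$.

**Common splits.** Snir and Yuster [8] studied a weaker form of agreement. Consider $k$ trees of maximum degree at most $r$, each having $n$ of its vertices labelled by $1,\dots,n$. Two sets of labels are *separated* if each tree has an edge with the two sets on opposite sides. Let $f(r,k,n)$ be the largest $p$ such that two separated sets of size $p$ always exist. They showed that $f(r,k)=\lim_n f(r,k,n)/n$ exists, that $f(2,k)=2^{-k}$, that $f(r,2)=1/(2r)$, and that $f(3,3)=2/27$. They conjectured that $f(r,3)=(r-1)/r^3$.

They also asked for $h(k)=M_k(4)$, the number of leaves that forces a common quartet, and stated that caterpillars give $h(k)\ge2^k+2$. The upper bound for $h(k)$ in [1] is a four-times iterated exponential in $k$.

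### New results

**Theorem 1.** *There are absolute constants $c_1,c_2>0$ such that for every $k\ge2$ and all $n\ge n_0(k)$,*
$$c_1\,k\,\Phi_k(n)\le \operatorname{mast}_k(n)\le c_2\,k\,\Phi_k(n),$$
*where*
$$\Phi_k(n)=\begin{cases}(\log n)^{2/k}& k\text{ even},\\[1mm] \left(\dfrac{\log n}{\log\log n}\right)^{2/(k-1)}& k\text{ odd}.\end{cases}$$

For $k=2,3,4,5$ the orders are therefore
$$\log n,\qquad \frac{\log n}{\log\log n},\qquad \sqrt{\log n},\qquad \sqrt{\frac{\log n}{\log\log n}}.$$
Both bounds are new for every $k\ge3$. In particular, Markin's logarithmic bound already fails for three trees.

Theorem 1 follows from an estimate that is uniform in both parameters.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $k\ge2$, $m\ge5$ and $t=\lfloor k/2\rfloor$. Put $\lambda=1$ if $k$ is even and $\lambda=\log m$ if $k$ is odd. Then*
$$\max\Big\{2^{k-1},\ \Big(\frac m{6k}\Big)^t\lambda\Big\}\ \le\ \log M_k(m)\ \le\ \Big(C\Big(1+\frac mk\Big)\Big)^t\lambda .$$
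*Consequently $\log\log M_k(m)=\Theta\big(k\log(2+m/k)\big)$, with absolute implied constants.*

Thus $M_k(m)$ is doubly exponential in $k$ for every fixed $m\ge5$. For $m=4$ it is only singly exponential, as the next theorem shows.

**Theorem 3.** *Let $r\ge3$, $k\ge1$ and $R=r/\sqrt{r-1}$.*

*(a) We have $R^{-k}/(R+2)\le f(r,k)\le R^{-k}$. In particular, $f(r,k)^{1/k}\to\sqrt{r-1}/r$ as $k\to\infty$.*

*(b) We have $h(k)\le 9\,(3/\sqrt2)^k$.*

*(c) We have $f(r,3)=(r-1)/r^3$, as Snir and Yuster conjectured.*

The upper bounds on $f$ were stated in [8]. The lower bounds on $f$, and part (b), are new.

### Method and credit

As in [5], we first use the Erdős–Szekeres theorem [2] to give all the trees a common leaf order. For two trees, Markin then shows that one can either peel off a leaf or find a large set on which the trees are oppositely directed caterpillars. Lemma 5 is a version of this dichotomy for many trees. It removes *two* trees at a time, which explains the exponent $2/k$. The resulting recursion has the same form as the cups-and-caps recursion of [2].

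Lemma 8 removes one further tree at the cost of only a constant factor in $\log M_k(m)$. A substitution construction then shows that both steps are tight.

Besides the Erdős–Szekeres theorem and the existence of tree centroids, we use the standard fact that a phylogenetic tree is determined by its quartets, that is, by its four-leaf restrictions (see [7]).

## 2. Ordered trees

A *cluster* of a rooted tree is the set of leaves below a vertex. A *cherry* is a cluster of size two. An *ordered tree* on a finite linearly ordered set $X$ is a rooted binary tree with leaf set $X$ in which every cluster is an interval. This property survives restriction to a subset of $X$ and reversal of the order.

Unless we say otherwise, agreement of ordered trees means agreement of the underlying unrooted trees.

Given an ordered tree, let $\delta(x,y)$ be the size of the smallest cluster containing $x$ and $y$. For $x<y<z$,
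$$\delta(x,y)\ne\delta(y,z),\qquad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}. \tag{1}$$
Indeed, the least common ancestors of $x,y$ and of $y,z$ are both ancestors of $y$. They are distinct, since $y$ lies below the right child of the first and below the left child of the second. The higher one is the least common ancestor of $x$ and $z$.

Note that $\delta(x,y)<\delta(y,z)$ exactly when $\{x,y\}$ is the cherry of the rooted restriction to $\{x,y,z\}$.

The *gaps* of a set $A=\{a_1<\dots<a_p\}$ are the pairs $(a_i,a_{i+1})$. The *height* of a gap is $\delta(a_i,a_{i+1})$. We call $A$ *increasing*, *decreasing* or *unimodal* if its sequence of gap heights is so. Here unimodal means first increasing and then decreasing, and includes monotone sequences. These properties depend only on the rooted restriction to $A$. By (1), subsets of increasing sets are increasing, and likewise for decreasing sets.

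The *rising comb* on $X$ is the ordered tree whose clusters are the singletons and the initial segments. In it, $X$ is increasing. The *falling comb* is defined with final segments, and in it $X$ is decreasing. Both have the same underlying unrooted tree, the *ordered caterpillar* on $X$. Its quartet on any $w<x<y<z$ is $wx|yz$.

**Lemma 4.** *A set $A$ is unimodal in an ordered tree if and only if the unrooted restriction to $A$ is the ordered caterpillar on $A$.*

*Proof.* Call $w<x<y<z$ a *valley* if $\delta(x,y)<\min\{\delta(w,x),\delta(y,z)\}$.

Adjacent gaps have different heights, so a set that is not unimodal contains a valley on four consecutive points. Conversely, by (1), a valley in $A$ gives a gap of $A$ that is lower than both an earlier gap and a later gap. Hence $A$ is unimodal exactly when it contains no valley.

Now $w<x<y<z$ is a valley exactly when $\{x,y\}$ is a cherry of the rooted restriction to these four points. In that case the quartet is $xy|wz$. Otherwise $\{w,x\}$ or $\{y,z\}$ is a cherry, and the quartet is $wx|yz$. The lemma follows because quartets determine the tree. ∎

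In particular, subsets of unimodal sets are unimodal, and a set that is unimodal in each of several trees is an agreement set for them.

For $j\ge0$ and $m\ge3$, let $U(j,m)$ be the least $n$ such that any $j$ ordered trees on a common ordered $n$-set have an $m$-subset that is unimodal in all of them. Thus $U(0,m)=m$ and $U(j,3)=3$. We also set $U(-1,m)=3$ by convention.

## 3. Finding agreement sets

### Removing two trees at a time

**Lemma 5.** *Let $j\ge1$ and $b\ge3$. Let $T_1,\dots,T_j$ be ordered trees on $W$, where $|W|\ge j^2b$. Then at least one of the following holds.*

1. *Some triple is increasing in all the trees, or decreasing in all the trees.*
2. *For some $i\neq i'$, some $b$-subset is increasing in $T_i$ and decreasing in $T_{i'}$.*

*Proof.* Suppose the first alternative fails. Then $j\ge2$. Call a gap of $W$ a *left record* of $T_i$ if in $T_i$ it is strictly higher than every gap to its left. Define *right records* symmetrically.

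Every gap $(y,z)$ is a left record of some tree. This is trivial for the first gap. If it failed for another gap, then by (1) the triple $\{\min W,y,z\}$ would be decreasing in all the trees. Symmetrically, every gap is a right record of some tree.

Assign to each gap a pair $(i,i')$ such that it is a left record of $T_i$ and a right record of $T_{i'}$. A gap assigned $(i,i)$ is the unique highest gap of $T_i$, so at most $j$ gaps receive a pair of equal indices. At least $j^2b-1-j\ge j(j-1)b$ gaps remain. Hence there are gaps $g_1,\dots,g_{b-1}$, listed from left to right, that receive the same pair $(i,i')$ with $i\ne i'$.

Let $u_0$ be the left endpoint of $g_1$, and let $u_l$ be the right endpoint of $g_l$ for $1\le l\le b-1$. Then $g_l$ lies in $[u_{l-1},u_l]$.

In $T_i$, the gap $g_{l+1}$ is higher than every gap in $[u_{l-1},u_l]$. By (1), this gives $\delta(u_{l-1},u_l)<\delta(u_l,u_{l+1})$. In $T_{i'}$, the gap $g_l$ is higher than every gap in $[u_l,u_{l+1}]$, so the reverse inequality holds. Thus $\{u_0,\dots,u_{b-1}\}$ satisfies the second alternative. ∎

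**Lemma 6.** *For $j\ge1$ and $m\ge4$,*
$$U(j,m)\le 2j^2\,U(j-2,m)\,U(j,m-1).$$

*Proof.* Put $b=U(j-2,m)$. Cut an ordered set of the stated size into $2U(j,m-1)$ intervals of size $j^2b$, and apply Lemma 5 to each interval.

Suppose the second alternative holds in some interval. Then $j\ge2$, and we have a $b$-set that is unimodal in two of the trees. It contains an $m$-set that is also unimodal in the other $j-2$ trees, and we are done.

Otherwise, after reversing the order if necessary, at least $U(j,m-1)$ of the intervals contain a triple that is increasing in all the trees. Choose one such triple in each of these intervals. The middle points of the chosen triples contain an $(m-1)$-set $A$ that is unimodal in all the trees.

Let $y<y'$ be the first two points of $A$, and let $x<y<z$ be the chosen triple containing $y$. Since $y'$ lies in a later interval, $z<y'$. Therefore, in every tree,
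$$\delta(x,y)<\delta(y,z)\le\delta(y,y').$$
So $A\cup\{x\}$ is unimodal in every tree. ∎

For the rest of this section fix $k\ge2$, and put
$$t=\lfloor k/2\rfloor,\qquad K=4k^2,\qquad L(m)=\begin{cases}\log(3K)&k\text{ even},\\ \log(mK)&k\text{ odd}.\end{cases}$$

**Corollary 7.** *For $m\ge3$, we have $\log\big(K\,U(k-1,m)\big)\le\binom{m-3+t}{t}L(m)$.*

*Proof.* For $0\le d\le t$, let $j_d=k-1-2t+2d$ and $u(d,m)=\log(K\,U(j_d,m))$. Then $j_0=-1$ for even $k$ and $j_0=0$ for odd $k$. Hence $u(0,m)=L(m)$ and $u(d,3)=L(3)$.

Since $2j_d^2\le K$, Lemma 6 gives
$$u(d,m)\le u(d-1,m)+u(d,m-1)\qquad(d\ge1,\ m\ge4).$$
As $L$ is nondecreasing, Pascal's identity and induction give $u(d,m)\le\binom{m-3+d}{d}L(m)$. Take $d=t$. ∎

### Removing one more tree

Corollary 7 concerns $k-1$ trees. We now handle $k$ trees at almost the same cost, by allowing agreement subtrees that are not caterpillars.

**Lemma 8.** *Let $m\ge3$, $S=\lceil\log m\rceil$ and $m_s=\max\{3,\lceil m/2^s\rceil\}$. If*
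$$|X|\ge\prod_{s=0}^{S-1}\big(8k\,U(k-1,m_s)\big),$$
*then any $k$ ordered trees $T_1,\dots,T_k$ on $X$ have an agreement set of size $m$.*

*Proof.* Suppose they do not. Put $b_s=U(k-1,m_s)$, $n_0=1$ and $n_{s+1}=8kb_sn_s$.

An *$s$-block* of an interval $W\subseteq X$ is a set $A\subseteq W$ of size $2^s$ such that

* the **rooted** restrictions of $T_1,\dots,T_k$ to $A$ coincide, and
* in each $T_i$, the smallest cluster containing $A$ is contained in $W$.

We show by induction on $s\le S$ that every interval of $n_s$ points has an $s$-block. For $s=S$ this gives an agreement set of size $2^S\ge m$, a contradiction.

For $s=0$, take the single point. Now let $s<S$, and let $W$ be an interval of $n_{s+1}$ points. Cut $W$ into $4kb_s$ intervals of $2n_s$ points each, and call them *pieces*.

**Case 1: there is a piece $I$ such that, in every tree, the smallest cluster containing $I$ is contained in $W$.**

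Take $s$-blocks $A'$ and $A''$ of the two halves of $I$. In every tree, $A'$ and $A''$ lie in disjoint clusters. So the rooted restriction to $A'\cup A''$ consists of the rooted restrictions to $A'$ and to $A''$, joined under a new root. It is therefore the same in all the trees. Since $A'\cup A''\subseteq I$, the set $A'\cup A''$ is an $(s+1)$-block of $W$.

**Case 2: there is no such piece.** We show that this is impossible.

For every piece $I$, there is a tree in which the smallest cluster containing $I$ is not contained in $W$. That cluster is an interval, so it contains $\min W$ or $\max W$.

By pigeonhole, some $2b_s$ pieces use the same tree $T_i$ and the same endpoint of $W$. Reversing the order if necessary, assume this endpoint is $\min W$. List these pieces as $I_1<\dots<I_{2b_s}$. Every cluster of $T_i$ that contains one of them also contains $\min W$.

For $1\le l\le b_s$, choose an $s$-block $A_l$ of $I_{2l}$ and a point $u_l\in A_l$. Let $1<l<b_s$. The smallest cluster of $T_i$ containing $u_l$ and $u_{l+1}$ contains $I_{2l+1}$. It therefore contains $\min W$, and hence also $u_{l-1}$. By (1), $\delta(u_{l-1},u_l)<\delta(u_l,u_{l+1})$ in $T_i$.

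Thus $\{u_1,\dots,u_{b_s}\}$ is increasing in $T_i$. By the definition of $b_s$, it has a subset $D$ of size $m_s$ that is also unimodal in the other $k-1$ trees. By Lemma 4, $D$ is an agreement set.

Let $A$ be the union of those $A_l$ with $u_l\in D$. In each of the $k$ trees, the sets $A_l$ lie in pairwise disjoint clusters, because they are blocks of disjoint intervals. So the unrooted restriction to $A$ is obtained from the unrooted restriction to $D$ by replacing each leaf $u_l$ with the rooted restriction to $A_l$. The result is the same in all $k$ trees. Hence $A$ is an agreement set of size $m_s2^s\ge m$, a contradiction. ∎

**Proposition 9.** *For $k\ge2$ and $m\ge3$,*
$$\log M_k(m)\le 3\cdot2^{k-1}\binom{m-3+t}{t}L(m).$$

*Proof.* Let $N$ be the product in Lemma 8, and consider $k$ phylogenetic trees on $N^{2^{k-1}}$ leaves. Root each tree by subdividing an edge, and order the two children of every internal vertex arbitrarily. This gives $k$ linear orders of the leaves.

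By the Erdős–Szekeres theorem, two linear orders of a set of size $x^2$ are equal or opposite on some subset of size $x$. Applying this $k-1$ times gives a set $X$ of $N$ leaves on which every order is equal or opposite to the first. The rooted restrictions to $X$ are then ordered trees with respect to the first order. Lemma 8 gives $M_k(m)\le N^{2^{k-1}}$.

It remains to estimate $N$. The polynomial $P(x)=\binom{x+t}{t}$ has nonnegative coefficients and $P(0)=1$. Hence $P(\theta x)\le1+\theta(P(x)-1)$ for $x\ge0$ and $0\le\theta\le1$. Also $8k\le K$ and $0\le m_s-3\le(m-3)/2^s$. By Corollary 7,
$$\log N\le L(m)\sum_{s=0}^{S-1}P(m_s-3)\le L(m)\big(S+2P(m-3)-2\big)\le3L(m)P(m-3).$$
The last step uses $S-2\le m-2\le P(m-3)$. ∎

## 4. Trees with small agreement

For a list $\mathcal F$ of ordered trees on a common set, let $\operatorname{inc}\mathcal F$, $\operatorname{dec}\mathcal F$ and $\operatorname{uni}\mathcal F$ be the largest sizes of sets that are, respectively, increasing, decreasing and unimodal in all the trees of $\mathcal F$.

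Let $\mathcal F=(F_1,\dots,F_j)$ be a list on $V$, and let $\mathcal G=(G_1,\dots,G_j)$ be a list on $W$, where $j\ge1$. Their *substitution* $\mathcal F[\mathcal G]$ is a list of $j$ ordered trees on the lexicographically ordered set $V\times W$. Its $i$th tree is obtained from $F_i$ by replacing each leaf $v$ with a copy of $G_i$ on the *fibre* $\{v\}\times W$.

**Lemma 10.** *We have*
$$\operatorname{inc}\mathcal F[\mathcal G]\le\operatorname{inc}\mathcal F+\operatorname{inc}\mathcal G-1,\qquad \operatorname{dec}\mathcal F[\mathcal G]\le\operatorname{dec}\mathcal F+\operatorname{dec}\mathcal G-1,$$
$$\operatorname{uni}\mathcal F[\mathcal G]\le\max\{\operatorname{uni}\mathcal G,\ \operatorname{uni}\mathcal F+\operatorname{inc}\mathcal G+\operatorname{dec}\mathcal G-2\}.$$

*Proof.* Fibres are clusters. So, in every tree, a gap inside a fibre is lower than a gap whose endpoints lie in different fibres. Sets inside one fibre behave as in $\mathcal G$, and sets with at most one point per fibre behave as in $\mathcal F$.

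A set that is increasing in all the trees meets at most $\operatorname{inc}\mathcal F$ fibres. It has at most $\operatorname{inc}\mathcal G$ points in the first of them, and only one point in each of the others. This proves the first inequality, and the second is symmetric.

Let $A$ be unimodal in all the trees. If $A$ lies in one fibre, then $|A|\le\operatorname{uni}\mathcal G$. Otherwise $A$ meets at least two and at most $\operatorname{uni}\mathcal F$ fibres. Each of these other than the first and last contains just one point of $A$, since two points would create a valley.

The gap of $A$ that leaves the first fibre is higher than all gaps before it. By unimodality, the part of $A$ in the first fibre is therefore increasing in all the trees. Symmetrically, the part in the last fibre is decreasing in all the trees. The third inequality follows. ∎

For $j\ge0$ and $a\ge1$, put $v(j,a)=\log\big(U(j,2a+1)-1\big)$. This is the logarithm of the largest size of a set carrying a list $\mathcal F$ of $j$ ordered trees with $\operatorname{uni}\mathcal F\le2a$. In particular, $v(0,a)=\log(2a)$.

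**Lemma 11.** *For $a\ge1$ and $j\ge0$,*
$$v(1,a)\ge a,\qquad v(j+2,a)\ge\sum_{b=1}^av(j,b).$$

*Proof.* Suppose $\mathcal F_1,\dots,\mathcal F_a$ are lists of the same length with
$$\operatorname{inc}\mathcal F_b\le2,\qquad\operatorname{dec}\mathcal F_b\le2,\qquad\operatorname{uni}\mathcal F_b\le2b. \tag{2}$$
Put $\mathcal G_a=\mathcal F_a$, and $\mathcal G_b=\mathcal F_b[\mathcal G_{b+1}]$ for $b<a$.

By Lemma 10 and downward induction, $\operatorname{inc}\mathcal G_b$ and $\operatorname{dec}\mathcal G_b$ are at most $a-b+2$. In the same way $\operatorname{uni}\mathcal G_b\le2a$, because $2b+2(a-b+1)-2=2a$. Thus $\operatorname{uni}\mathcal G_1\le2a$, and the ground set of $\mathcal G_1$ is the product of the ground sets of the $\mathcal F_b$.

For the first inequality, let each $\mathcal F_b$ consist of one two-leaf tree. For the second, take $j$ trees attaining $v(j,b)$ and append the rising comb and the falling comb. The two combs ensure the first two conditions in (2). ∎

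**Proposition 12.** *Let $k\ge2$, $m\ge5$, $t=\lfloor k/2\rfloor$ and $a=\lfloor(m-1)/2\rfloor$. Then*
$$\log M_k(m)\ge\begin{cases}\dbinom{a+t-1}{t}&k\text{ even},\\[3mm] \dbinom{\lfloor a/2\rfloor+t}{t}\log a&k\text{ odd}.\end{cases}$$

*Proof.* Take $k-1$ trees attaining $v(k-1,a)$ and add a comb. By Lemma 4, every agreement set of these $k$ trees is unimodal in all of them, so it has size at most $2a<m$. Hence $\log M_k(m)\ge v(k-1,a)$.

Iterating Lemma 11 gives
$$v(2t-1,a)\ge\binom{a+t-1}{t},\qquad v(2t,a)\ge\sum_{b=1}^a\binom{a-b+t-1}{t-1}\log(2b).$$
In the last sum, keep only the terms with $b\ge a/2$. For these, $\log(2b)\ge\log a$, and their binomial coefficients sum to $\binom{\lfloor a/2\rfloor+t}{t}$. ∎

When $m$ is small compared with $k$, caterpillars give a better bound. We use the classical lexicographic construction for the iterated Erdős–Szekeres theorem (cf. [3]).

**Proposition 13.** *For $k\ge2$, we have $M_k(5)>2^{2^{k-1}}$.*

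*Proof.* Let $\Sigma=\{\sigma\in\{\pm1\}^k:\sigma_1=1\}$, listed in any order. Take $\{\pm1\}^\Sigma$ as the leaf set. If leaves $x,y$ first differ at coordinate $\sigma$, put $x<_iy$ when $\sigma_ix_\sigma=-1$. Each $<_i$ is a lexicographic linear order. Let $T_i$ be the ordered caterpillar for $<_i$.

Any three leaves can be named $x,y,z$ so that $x$ first differs from both $y$ and $z$ at a coordinate $\sigma$, while $y$ and $z$ first differ at a later coordinate $\tau$. Then $x$ is never the middle one of the three. The leaf $y$ is the middle one in $<_i$ exactly when $\sigma_i\tau_i=x_\sigma y_\tau$. Since $\sigma\neq\tau$ and $\sigma_1=\tau_1$, the product $\sigma_i\tau_i$ takes both signs as $i$ varies. So no triple has the same middle leaf in all $k$ orders.

A common five-leaf subtree would consist of two pairs of sibling leaves, $\{p,p'\}$ and $\{q,q'\}$, and a fifth leaf. That fifth leaf would lie between $p$ and $q$ in all $k$ orders, which is impossible. ∎

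## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* The bound $\log M_k(m)\ge2^{k-1}$ follows from Proposition 13.

For $m\ge5$, the number $a$ in Proposition 12 satisfies
$$a\ge m/3,\qquad \lfloor a/2\rfloor+1\ge m/4,\qquad \log a\ge(\log m)/3.$$
Since $t!\le t^t$, that proposition gives $\log M_k(m)\ge(m/(12t))^t\lambda\ge(m/(6k))^t\lambda$.

For the upper bound, apply Proposition 9 with the estimates
$$\binom{m-3+t}{t}\le\Big(e\Big(1+\frac{3m}k\Big)\Big)^t,\qquad L(m)\le\lambda\log(12k^2),\qquad 3\cdot2^{k-1}\log(12k^2)=2^{O(t)}.$$

For the last assertion, take logarithms. The upper bound uses $\log\lambda\le\log k+\log(1+m/k)$. For the lower bound, use the first term of the maximum when $m\le36k$ and the second when $m>36k$. ∎

*Proof of Theorem 1.* Fix $k$ and $\gamma>0$, put $m=\lceil\gamma k\Phi_k(n)\rceil$, and let $n\to\infty$. For odd $k$ we have $\log m\sim(\log\log n)/t$. Hence
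$$\Big(\frac mk\Big)^t\lambda\sim\begin{cases}\gamma^t\log n&k\text{ even},\\ \gamma^t(\log n)/t&k\text{ odd}.\end{cases}$$
Note that $1\le t\le2^t$.

With $\gamma=13$, Theorem 2 gives $M_k(m)>n$ for large $n$, so $\operatorname{mast}_k(n)<m$. With $\gamma=1/(2C)$, it gives $M_k(m)\le n$ for large $n$, so $\operatorname{mast}_k(n)\ge m$. ∎

## 6. Common splits: proof of Theorem 3

In this section, trees have maximum degree at most $r\ge3$, and $R=r/\sqrt{r-1}>2$.

For the lower bounds on $f(r,k)$, we may assume that all labels are on leaves. To see this, for each labelled non-leaf vertex $v$, subdivide an incident edge next to $v$, and move the label to a new leaf attached to the subdividing vertex. Every split of the new tree with at least two labels on each side differs from a split of the old tree in at most one label. So returning to the original trees costs at most $k$ labels.

We use the standard centroid fact. If a tree has at least three leaves and $Y$ is a set of at least two of them, then there is a non-leaf vertex such that each branch at it contains at most $|Y|/2$ elements of $Y$. We call such a vertex a *centroid for $Y$*. The edge leading to the branch with the most elements of $Y$ has at least $|Y|/r$ elements of $Y$ on each side.

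### Any number of trees

**Proposition 14.** *Let $p,k\ge1$ be integers. Any $k$ trees with $n\ge p(R+2)R^k$ common labelled leaves separate two sets of size $p$.*

*Proof.* Put $B_j=p2^j$ and $N_j=p\big((R+2)R^j-R2^j\big)$. Since $R>2$, we have $N_j\ge2B_j$ and $N_{j+1}\ge R^2B_j>rB_j$. We prove the following by induction on $j$.

> Let $X,Y$ be sets of leaves, not necessarily disjoint, of sizes $x,y\ge B_j$, and suppose that $(x-B_j)(y-B_j)\ge(N_j-B_j)^2$. Then any $j$ of the trees separate some $p$-subset of $X$ from some $p$-subset of $Y$.

For $j=0$ this only asserts that $x,y\ge p$. The proposition is the case $j=k$, with both $X$ and $Y$ equal to the set of all labels.

For the step from $j$ to $j+1$, write $B=B_j$, $N=N_j$ and $N'=N_{j+1}$. We are given $x,y\ge2B$ with
$$(x-2B)(y-2B)\ge(N'-2B)^2. \tag{3}$$
By symmetry assume $y\ge x$, so that $y\ge N'$.

In the first tree, choose an edge that splits $Y$ into parts of sizes $y_1,y_2\ge y/r>B$. Let $x_i$ be the number of elements of $X$ on the side opposite to the part of size $y_i$. If $(x_i-B)(y_i-B)\ge(N-B)^2$ for some $i$, then $x_i\ge B$, and the induction hypothesis for the other $j$ trees finishes the proof.

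Otherwise $x_i-B<(N-B)^2/(y_i-B)$ for $i=1,2$. Adding these inequalities and multiplying by $y-2B$ gives
$$(x-2B)(y-2B)<(N-B)^2\frac{(y-2B)^2}{(y_1-B)(y_2-B)}\le(N-B)^2\frac{(y-2B)^2}{Q(y)}, \tag{4}$$
where
$$Q(y)=\Big(\frac yr-B\Big)\Big(\frac{(r-1)y}r-B\Big)=\frac{y^2}{R^2}-By+B^2.$$
The function
$$\frac{Q(y)}{(y-2B)^2}=\frac14-\Big(\frac14-\frac1{R^2}\Big)\Big(\frac y{y-2B}\Big)^2$$
is positive and increasing for $y\ge N'$. So the right side of (4) is at most $(N-B)^2(N'-2B)^2/Q(N')$.

Finally, put $w=p(R+2)R^j$, so that $N=w-RB$ and $N'=R(w-2B)$. Expanding gives
$$Q(N')-(N-B)^2=(R-2)B\big(w-(R+2)B\big)\ge0.$$
Hence (4) contradicts (3). ∎

This proves the lower bound in (a). Taking $r=3$ and $p=2$ gives $h(k)\le\lceil2(R+2)R^k\rceil\le9R^k$ with $R=3/\sqrt2$, which is (b).

### Three trees

Let $n$ be large, and measure all sizes as fractions of $n$. Put
$$q=1/r,\qquad\rho=q(1-q)\le1/4,\qquad\eta=2q\rho\le q/2.$$
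Call a pair of sets separated by $T_1$ and $T_2$ *good* if one has size at least $\rho$ and the other has size at least $\eta$.

It suffices to find a good pair, by the halving argument used in [8]. Indeed, some edge of $T_3$ splits the first set into two parts of size at least $q\rho$. One side of this edge contains at least half of the second set. So all three trees separate two sets of size at least $q\rho=(r-1)/r^3$.

Choose an edge of $T_1$ that splits the labels into $X$ and $Y$, of sizes $x$ and $y$, with $q\le x\le y$ and $x+y=1$. Take a centroid for $Y$ in $T_2$. Let $x_i$ and $y_i$ be the sizes of the parts of $X$ and $Y$ in its $i$th branch, for $1\le i\le r$, padding with empty branches if necessary. Each nonempty branch gives separated pairs of sizes $(x_i,\,y-y_i)$ and $(x-x_i,\,y_i)$. Suppose none of these pairs is good.

1. For every $i$, we have $y-y_i\ge y/2\ge\rho$. Hence $x_i<\eta$.
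2. For every $i$, we then have $x-x_i>q-\eta\ge\eta$. Hence $y_i<\rho$.
3. Some $i$ has $x_i\le qx$, and so $x-x_i\ge\rho$. For this $i$ we must have $y_i<\eta$.
4. By steps 2 and 3, $y<(r-1)\rho+\eta=1-q-\rho+\eta$. Thus $x>\rho+q-\eta\ge\rho+\eta$.
5. By steps 1 and 4, $x-x_i>\rho$ for every $i$. Hence $y_i<\eta$ for every $i$.

Therefore $y<r\eta=2\rho\le1/2$, a contradiction. This proves $f(r,3)\ge(r-1)/r^3$.

### The upper bounds

For completeness, we give a deterministic variant of the construction in [8]. Put $d=r-1$. Let $H$ be the tree with a central vertex of degree $r$, each of whose neighbours is also adjacent to $d$ leaves. Let $Z$ be the leaf set of $H$.

Use the label set $Z^k\times\{1,\dots,u\}$, with $u$ arbitrarily large. Form $T_i$ from $H$ by replacing each leaf $z$ with a rooted binary tree on the labels whose $i$th coordinate is $z$.

The two sides of any edge of $T_i$ are contained in sets determined by the $i$th coordinate alone, of densities either $1/r$ and $d/r$, or $1/(rd)$ and $1$. Since $1\le d^2/r$, in both cases the densities are at most $d^{\alpha}/r$ and $d^{1-\alpha}/r$ for some integer $\alpha$.

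The coordinates are independent. So two separated sets have densities at most $d^{\beta}/r^k$ and $d^{k-\beta}/r^k$ for some integer $\beta$. Hence
$$f(r,k)\le\frac{(r-1)^{\lfloor k/2\rfloor}}{r^k}\le R^{-k}.$$
This completes the proofs of (a) and (c). ∎

## 7. What remains open

Theorem 1 settles the order of $\operatorname{mast}_k(n)$, but it does not give a leading constant, even for $k=2$. For $r\ge3$ and $k\ge4$, Theorem 3 determines $f(r,k)$ up to the factor $R+2$, which is independent of $k$, but not exactly. The exact exponential growth rate of $h(k)$ is also open: we have shown that it is at most $3/\sqrt2\approx2.12$, against the lower bound $2$ stated in [8].
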